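\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{dichotomy}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Zinf}{\mathbb Z(2^\infty)}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Doubly transitive groups of finite Morley rank\\
and the recognition of $\PGL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Cherlin and Zilber conjectured that every infinite simple group of finite
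Morley rank is algebraic. This is known for groups which contain an infinite
elementary abelian 2-subgroup \cite{ABC}. The remaining connected groups with
involutions are said to have \emph{odd type}. For these, the general theory
is inductive. It deals with minimal simple groups, where the Sylow theory of
\cite{Bu06} can be applied to all proper connected subgroups, or with groups
whose proper sections are already under control (see \cite{Ch24,BB26}). Such
results are hard to apply to a given group, since a non-algebraic section may
be hidden inside it.

Here we prove an identification theorem for doubly transitive groups which has
no inductive hypothesis. The list of finite doubly transitive groups was
obtained only from the classification of the finite simple groups. In the
algebraic category, Knop showed that a connected doubly transitive group is
either affine or $\PGL_n$ acting on projective space \cite{Kn83}. A generic
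element has one fixed point in the first case, and $n$ in the second. We show
that, once it is at least four, this number determines the group in finite
Morley rank as well.

\begin{thmA}
Let $G$ be a connected group of finite Morley rank and odd type, acting
definably, faithfully, and doubly transitively on an infinite set $\Omega$.
Suppose that a generic element of $G$ fixes $k\geq4$ points. Then the action is
definably equivalent to that of $\PGL_k(K)$ on $\mathbb P^{k-1}(K)$, for some
interpretable algebraically closed field $K$.
\end{thmA}

The number $k$ is always finite and nonzero, and the values $2$ and $3$ occur
only in small Pr\"ufer 2-rank. So we obtain the following dichotomy.

\begin{thmB}
Let $G$ be a connected group of finite Morley rank and odd type, with Pr\"ufer
2-rank at least three, acting definably, faithfully, and doubly transitively on
$\Omega$. Then the following are equivalent.
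\begin{enumerate}
\item The action is that of some $\PGL_n(K)$ on $\mathbb P^{n-1}(K)$.
\item The stabilizer of two points contains a maximal 2-torus of $G$.
\item The normalizer of a maximal 2-torus fixes no point.
\item $G$ has finitely many orbits on $\Omega^3$.
\end{enumerate}
If they fail, then a generic element of $G$ fixes exactly one point.
\end{thmB}

Nothing is assumed about the sections of $G$, the structure of the stabilizers,
or the rank of $\Omega$, and no invariant geometry is given in advance.

Earlier recognition theorems need information of one of these kinds. Nesin
treated sharply triply transitive groups \cite{Ne90}. Kramer, Tent, and Van
Maldeghem start from a building \cite{KTV}. The closest work is that of
Alt\i nel and Wiscons on a conjecture of Borovik and Cherlin \cite{BoC}. They
recognize $\PGL_3$ when $\rk(\Omega)=2$ and the action is transitive and
generically 4-transitive \cite{AW18}. In \cite{AW19} they recognize
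$\PGL_{n+1}$ among doubly transitive, generically $(n+2)$-transitive groups
with $\rk(\Omega)=n$, provided that the action of a point stabilizer already has
$(\PGL_n,\mathbb P^{n-1})$ as a quotient. Like them, we finish by
coordinatizing a projective space.

We do not classify all doubly transitive groups. The case $k=1$ includes the
problem of sharply doubly transitive groups, a proposed source of
counterexamples to the algebraicity conjecture \cite{Te26}, and we leave it
aside. For $k=2,3$ we bound the Pr\"ufer 2-rank but do not identify the group.

After recalling the facts we need about 2-tori in \S\ref{sec:tori}, we show in
\S\ref{sec:frames} that the fixed set of a generic element is the fixed set of a
maximal 2-torus. In \S\ref{sec:lines} we find candidates for lines among the
fixed points of subtori of corank one. Section \ref{sec:weyl} uses them to
determine the Weyl group and the torus.

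The main difficulty is to show that two points lie on only one line. The
stabilizer of two points might a priori involve unknown simple groups which move
the line, and the usual signalizer functor methods do not apply to these. In
\S\ref{sec:unique} we avoid analyzing them. We factor the stabilizer into
pieces, each of which acts on a single line, and show that these pieces are too
transitive to have any unexpected orbits. The identification follows in
\S\ref{sec:ident}.

\section{Tori}\label{sec:tori}

All ambient groups and actions are definable in a sufficiently saturated
structure of finite Morley rank, and groups act on the right. Our general
reference is \cite{BN}. We write $d(x)$ for the definable hull of $x$.

\emph{Until the end of \S\ref{sec:unique}, no group contains an infinite
elementary abelian 2-subgroup.} This condition passes to definable sections and
to finite extensions. A \emph{torus} will always mean a 2-torus, that is, a
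subgroup isomorphic to $\Zinf^n$. Its \emph{Pr\"ufer rank} is $n$, and the
\emph{corank} of a subtorus is the difference of the Pr\"ufer ranks.

\begin{fact}[\cite{BP90,PW00}; {\cite[\S6.4 and Chapter 10]{BN}}]\label{sylow}
Let $G$ be a group of finite Morley rank.
\begin{enumerate}
\item The Sylow 2-subgroups of $G$ are conjugate, and each is a finite extension
of a maximal torus. The maximal tori lie in $G^\circ$ and are conjugate there.
\item If $H\trianglelefteq G$ is definable, then the 2-elements and the maximal
tori of $G/H$ are the images of those of $G$.
\item $N(S)/C(S)$ is finite for every torus $S$.
\end{enumerate}
\end{fact}

The following consequences are standard, and the first three will be used
without comment.

\begin{lemma}\label{basic}
Let $T$ be a maximal torus of $G$.
\begin{enumerate}
\item A finite 2-subgroup which normalizes a definable subgroup $H$ also
normalizes a maximal torus of $H$.
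\item In any action of $G$, two $T$-fixed points in the same $G$-orbit are in
the same $N(T)$-orbit. Also $G=G^\circ N(T)$.
\item If an element of $G$ interchanges two points, then some 2-element does.
\item Let $H$ be a definable connected subgroup, $Q\trianglelefteq H$ a definable
subgroup, and $x$ a 2-element with $[H,x]\leq Q$. Then $H=Q\,C_H^\circ(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three follow from Fact \ref{sylow} and the Frattini argument.

For the last, note that there are only finitely many conjugacy classes of
elements of a given order $2^m$. Indeed, if $y$ lies in a Sylow 2-subgroup
containing $T$, then $T=C_T(y)[T,y]$. So every element of $yT$ is conjugate to
one in $yC_T(y)$, and this coset has finitely many elements of order $2^m$.
Applying this in $Q\langle x\rangle$, we see that $x^H$ is a finite union of
$Q$-classes. So $Q\,C_H^\circ(x)$ has finite index in the connected group $H$.
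\end{proof}

\begin{fact}[{\cite[Theorem 1]{AB08}; \cite[Theorems 1 and 3]{BC09}}]
\label{toral}
Let $G$ be connected.
\begin{enumerate}
\item The centralizer of a torus is connected.
\item Every 2-element of $G$ lies in a torus.
\item If $g\in G$ is generic, then $d(g)$ contains a maximal torus of $G$.
\end{enumerate}
\end{fact}

In particular, a 2-element of a connected group which centralizes a torus $S$
lies in a maximal torus containing $S$.

For connected $G$ with maximal torus $T$, the \emph{Weyl group} is
$W=N(T)/C(T)$. It acts faithfully on the $\mathbb Q_2$-vector space
$$X=\Hom(T,\Zinf)\otimes_{\mathbb Z_2}\mathbb Q_2 .$$
A \emph{reflection} is a nontrivial element $r\in W$ which centralizes a subtorus
$S_r$ of corank one. The only roots of unity in $\mathbb Q_2$ are $\pm1$, so $r$
is an involution. Its $(-1)$-eigenspace $X_r$ is the annihilator of $S_r$. As $W$
is finite, $r$ is determined by any one of $S_r$, $X_r$, or the torus
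$T_r=[T,r]$.

\section{Frames}\label{sec:frames}

Let a connected group $G$ act transitively on $\Omega$. We call the fixed set of
a maximal torus its \emph{frame}. Our first lemma is a rank version of counting
orbits by averaging fixed points.

\begin{lemma}\label{generic}
Suppose $G$ has finitely many orbits on $\Omega^2$. Then frames are finite and
nonempty, and the fixed set of a generic element is a frame.
\end{lemma}

\begin{proof}
Let $n=\rk(G)$. Counting one orbit at a time, we see that both
$$\{(g,p): p\in\Fix(g)\}\quad\text{and}\quad\{(g,p,q): p,q\in\Fix(g)\}$$
have rank $n$. Let $U_f$ be the set of elements whose fixed set is nonempty of
rank $f$. Then $\rk(U_f)+f=n$ for some $f$, while $\rk(U_f)+2f\leq n$. So $U_0$ is
generic. If $g$ is generic, then $d(g)$ contains a maximal torus $T$ by Fact
\ref{toral}. Hence $\emptyset\neq\Fix(g)\subseteq\Fix(T)$ and $g\in C(T)$.

The group $N(T)$, and so $C(T)$, has finitely many orbits on $\Fix(T)^2$. Suppose
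$\Fix(T)$ is infinite. Then the connected group $C(T)$ has an infinite orbit
$\Delta\subseteq\Fix(T)$, of Morley degree one. The generic orbit on $\Delta^2$ is
unique, and so invariant under exchange of coordinates. Thus some 2-element of
$C(T)$ interchanges two points of $\Delta$. But this element lies in $T$, a
contradiction. So $\Fix(T)$ is finite, and $C(T)$ fixes it pointwise. Therefore
$\Fix(g)=\Fix(T)$.
\end{proof}

\begin{definition}
A transitive action of a connected group is \emph{framed} if frames are finite
and any two points lie in a common frame.
\end{definition}

By Lemma \ref{generic}, a doubly transitive action is framed as soon as a generic
element fixes two points. We do not require framed actions to be faithful.
Factoring out the kernel does not change the frames, by Fact \ref{sylow}.

In a framed action, $T$ will denote a maximal torus and $F$ its frame. The Weyl
group acts transitively on $F$, and $|F|\geq2$ unless $\Omega$ is a single point.
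An involution $x$ which moves a point $p$ normalizes the stabilizer of $p$ and
$p^x$. So \emph{$x$ normalizes a maximal torus whose frame contains $p$ and
$p^x$.}

Framed actions pass to centralizers, much as in Witt's lemma for finite
permutation groups.

\begin{lemma}\label{heredity}
Let the action be framed, and let $A\leq T$. Suppose that any two points of
$\Fix(A)$ are fixed by a maximal torus containing $A$. Then each orbit $\Delta$ of
$C^\circ(A)$ on $\Fix(A)$ meets $F$, and the action on $\Delta$ is framed, with
frame $F\cap\Delta$. The hypothesis holds whenever $A$ is a torus.
\end{lemma}

\begin{proof}
The maximal tori containing $A$ are exactly the $C^\circ(A)$-conjugates of $T$,
which gives the first claim. For the second, the maximal tori of a two-point
stabilizer are maximal in $G$.
\end{proof}

\section{Lines}\label{sec:lines}

We begin with Pr\"ufer rank one. In the next two lemmas, $L$ has a faithful framed
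action on an infinite set $\ell$, its maximal torus $T$ has Pr\"ufer rank one, and
$i$ is the involution of $T$.

\begin{lemma}\label{rankone}
The frame of $T$ consists of two points $a,b$, and the following hold.
\begin{enumerate}
\item There is an involution $w$ which inverts $T$ and interchanges $a$ and $b$,
and $T\langle w\rangle$ is a Sylow 2-subgroup. So a 2-element of $N(T)$ either
lies in $T$ or is an involution interchanging $a$ and $b$.
\item Every nontrivial 2-element of $L$ fixes exactly two points.
\item $C^\circ(i)$ fixes $a$ and $b$, and is transitive on
$\ell\setminus\{a,b\}$. In particular, $L$ is triply transitive.
\end{enumerate}
\end{lemma}

\begin{proof}
The Weyl group has order at most two and is transitive on the frame. So the frame
has two points and $L$ is doubly transitive. Since $i$ moves some point, a
conjugate $w$ of $i$ normalizes $T$ and interchanges $a$ and $b$. Now
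$N(T)=C(T)\langle w\rangle$, and (1) follows from Fact \ref{toral}.

The stabilizer $L_{ab}=L_{ab}^\circ C(T)$ is connected. So Lemma \ref{heredity}
applies to $\langle i\rangle$, by Fact \ref{toral}. Suppose $C^\circ(i)$ has an
infinite orbit on $\Fix(i)$. This orbit contains both $a$ and $b$. So $C^\circ(i)$
meets $wC(T)$, and hence contains $w$. Then $w$ lies in a maximal torus of
$C^\circ(i)$, whose only involution is $i$, a contradiction. Thus
$\Fix(i)=\{a,b\}$. Every 2-element is conjugate into $T$, so (2) follows.

Let $p\neq a,b$. Then $i$ normalizes a maximal torus with frame $\{p,p^i\}$, and
so centralizes its involution $i'\neq i$. In $C(i)$, the involution $i'$ is
conjugate to an element of $Tw$, and hence to $w$. Since
$C(i)=C^\circ(i)\langle w\rangle$, some element of $C^\circ(i)$ carries
$\{p,p^i\}$ to $\Fix(w)$. As $i\in C^\circ(i)$, this proves (3).
\end{proof}

We will not need to identify $L$. What we need is that it admits no analog of
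complex conjugation, or of any other field automorphism of order two.

\begin{lemma}\label{inner}
A definable permutation of $\ell$ which has 2-power order and normalizes $L$
belongs to $L$.
\end{lemma}

\begin{proof}
Otherwise $L$ has index two in a definable permutation group $\hat L$. Let
$D=L_{ab}$ and $\hat D=\hat L_{ab}$. For $p\neq a,b$, Lemma \ref{rankone} shows
that $D_p$ has index two in $\hat D_p$ and contains no involution. So the Sylow
2-subgroups of $\hat D_p$ have order two. Hence the involutions of $\hat D$ which
fix a third point form a single $D$-class, lying outside $L$. Choose $\tau$ in
this class so that it normalizes $T$.

We may choose $w$ so that $T\langle w\rangle\langle\tau\rangle$ is a Sylow
2-subgroup of $\hat L$, and so of the setwise stabilizer of $\{a,b\}$. Every
involution interchanges some pair of points. Therefore
$$\text{every involution of $\hat L\setminus L$ is conjugate to an element of
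$Tw\tau$.}\eqno(*)$$

Suppose first that $\tau$ centralizes $T$. Then $w\tau$ inverts $T$, so all
elements of $Tw\tau$ are conjugate. By $(*)$, $\tau i$ is conjugate to $\tau$, and
so fixes a third point. Hence $\tau$ and $\tau i$ are conjugate under $D$. Both
centralize $T$, so $\tau^c=\tau i$ for some $c\in N_D(T)=C_L(T)$. This element
interchanges $\tau$ and $\tau i$, so we may take it to be a 2-element. But then
$c\in T$ centralizes $\tau$, a contradiction.

So $\tau$ inverts $T$. As $T\langle\tau\rangle$ is a Sylow 2-subgroup of $\hat D$,
all involutions of $\hat D\setminus D$ are $D$-conjugate. It follows that
$C_L(\tau)$ is doubly transitive on $\Fix(\tau)$. By $(*)$, $\tau$ has a conjugate
$\tau'$ which centralizes $T$ and interchanges $a$ and $b$. Apply Lemma
\ref{generic} to an orbit of $C_L^\circ(\tau')$ on $\Fix(\tau')$. We find that $T$
fixes a point of $\Fix(\tau')$, which is impossible since $\Fix(T)=\{a,b\}$.
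\end{proof}

We show next that every framed action on an infinite set involves one of Pr\"ufer
rank one.

\begin{proposition}\label{exist}
Let $G$ have a framed action on an infinite set. Then some subtorus of corank one
in $T$ has infinitely many fixed points.
\end{proposition}

\begin{proof}
Choose a subtorus $S<T$ maximal subject to $\Fix(S)$ being infinite. By Lemma
\ref{heredity}, we may replace $G$ by the group which $C(S)$ induces on an
infinite orbit in $\Fix(S)$. So we may assume that
$$\text{$G$ is faithful, and nontrivial tori have finite fixed sets,}
\eqno(\dagger)$$
and we must show that the Pr\"ufer rank is one. Let $G$ be a counterexample of
minimal Morley rank.

If $S\leq T$ is a nontrivial subtorus, then the connected group $C(S)$ fixes the
finite set $\Fix(S)$ pointwise. So every maximal torus containing $S$ has frame
$F$. An involution which normalizes $T$ without inverting it centralizes such a
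subtorus. Hence
\begin{quote}
$(\ddagger)$ an involution which normalizes a maximal torus either inverts it, or
lies in a maximal torus with the same frame.
\end{quote}
Any involution normalizes some maximal torus and moves a point of its frame. By
$(\ddagger)$, it inverts that torus. So $-1\in W$, and this central element fixes
no point of $F$.

Let $e$ be an involution, and let $p,q\in\Fix(e)$. Then $e$ normalizes a maximal
torus fixing $p$ and $q$, and cannot invert it. By $(\ddagger)$, Lemma
\ref{heredity} applies to $\langle e\rangle$. Suppose $C^\circ(e)$ has an infinite
orbit on $\Fix(e)$. The group induced on this orbit satisfies $(\dagger)$ and has
the same Pr\"ufer rank as $G$. But $e$ has a fixed point, so it is not central,
and minimality is contradicted. Thus $\Fix(e)$ is the frame of each maximal torus
containing $e$.

Now take an involution $x$ which inverts $T$, and a four-group $E\leq T$. Then $E$
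centralizes $x$, and so normalizes a maximal torus $T'$ of $C(x)$. By Fact
\ref{toral}, $T'$ is maximal in $G$ and contains $x$. Some involution $e\in E$
does not invert $T'$. So $\Fix(x)=\Fix(T')=\Fix(e)=F$, by $(\ddagger)$. But $x$
fixes no point of $F$.
\end{proof}

Consider a framed action on an infinite set, and a subtorus $S\leq T$ of corank
one. By Lemma \ref{heredity}, an orbit of $C(S)$ on $\Fix(S)$ is either a point of
$F$ or infinite. We call the infinite ones the \emph{lines of $T$}. They are
exactly the sets $a^{C(S_r)}$, where $r$ is a reflection which moves the point
$a\in F$. Such a line meets $F$ in $\{a,a^r\}$, and Lemmas \ref{rankone} and
\ref{inner} apply to the group which $C(S_r)$ induces on it. By Proposition
\ref{exist}, \emph{every point of $F$ is moved by some reflection.}

\begin{corollary}\label{orient}
Let $u\in W$ be a 2-element which commutes with a reflection $r$, and which fixes
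a point $a\in F$ moved by $r$. Then $u$ acts trivially on $X_r$ and on $T_r$.
\end{corollary}

\begin{proof}
A 2-element of $N(T)$ representing $u$ normalizes $C(S_r)$ and preserves the line
$a^{C(S_r)}$. By Lemmas \ref{inner} and \ref{rankone}(1), it acts there as an
element of $T$. So $u$ does not invert $T/S_r$. Finally, $u$ acts by the same sign
on $T/S_r$, $X_r$, and $T_r$.
\end{proof}

\section{The Weyl group}\label{sec:weyl}

In this section, $G$ has a framed and doubly transitive action on an infinite set
$\Omega$, not necessarily faithful. Let $k=|F|\geq2$. Then $W$ is doubly
transitive on $F$. Let $\cR$ be the set of reflections which act nontrivially on
$F$, and let $R=\langle\cR\rangle$.

\begin{fact}[\cite{CE74}]\label{ce}
A finite group generated by reflections over $\mathbb Q_2$ is a direct product of
irreducible ones. Each of these is either the Weyl group of an irreducible root
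system, in its usual representation, or the Shephard--Todd group $G_{24}$. The
latter contains $-1$ and a reflection subgroup of type $B_2$.
\end{fact}

Recall also that each reflection of such a group is conjugate to a member of any
generating set of reflections. So $\cR$ is the set of all reflections in $R$.

\begin{proposition}\label{weyl}
Any two points of $F$ are interchanged by an odd number of reflections, and two
distinct commuting reflections never move the same point. Moreover:
\begin{enumerate}
\item If $k=2$, then $R$ has type $A_1$ or $A_2$.
\item If $k\geq3$, then $R$ has type $A_{k-1}$ and acts faithfully as $\Sym(F)$,
with $\cR$ the set of transpositions. The kernel of $W$ on $F$ acts trivially on
$X_r$ for all $r\in\cR$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cR_{ab}$ be the set of reflections interchanging $a$ and $b$. It is nonempty
by Proposition \ref{exist} and double transitivity. Let $r,r'\in\cR_{ab}$ be
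distinct. An involution in $\langle rr'\rangle$ would fix $a$, commute with $r$,
and act as $-1$ on $X_r+X_{r'}$, contrary to Corollary \ref{orient}. So $rr'$ has
odd order. Hence $\cR$ is a single $W$-class. Also $r$ has just one fixed point in
its action on $\cR_{ab}$, so $|\cR_{ab}|$ is odd. If $k=2$, then no two distinct
members of $\cR$ commute, and we conclude by Fact \ref{ce}.

Suppose $k\geq3$. Then $Z(W)$ acts trivially on $F$. The irreducible factors of
$R$ are $W$-conjugate. If they contained $-1$, then the product of these
involutions would lie in $Z(W)$, contrary to Corollary \ref{orient}. So the
factors are simply laced Weyl groups of rank at least two, with trivial center.

Suppose that distinct commuting reflections $r,r'$ both move $a$. By the first
paragraph $a^r\neq a^{r'}$. So $u=rr'$ interchanges $a$ with some other point $d$,
and commutes with some member $r''$ of the odd set $\cR_{ad}$. Applying Corollary
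\ref{orient} to $ur''$, we find that $u$ acts as $-1$ on $X_{r''}$. Thus
$X_{r''}\subseteq X_r+X_{r'}$. In a simply laced system, this forces $r''=r$ or
$r''=r'$. Then the other reflection fixes $a$, a contradiction.

The group $R$ is transitive on $F$, and each factor is a normal subgroup which acts
nontrivially. So each factor contains a reflection moving $a$, and hence $R$ is
irreducible. If $R$ has type $A_2$, then $k$ divides $6$ and $k-1\leq|\cR|=3$. So
$k=3$, and the action is the natural one.

Suppose $R$ has rank at least three. Then each subsystem of type $A_2$ lies in one
of type $A_3$, whose Weyl group we write as $\Sym(4)$. If $(12)$, $(13)$, and
$(23)$ all moved $a$, then $(34)$, $(24)$, and $(14)$ would all fix $a$, which is
absurd as they generate $\Sym(4)$. So every subsystem of type $A_2$ contains a
reflection fixing $a$. In particular $\cR_{ab}$ has a single member $r_{ab}$. For
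$c\neq a,b$, the group $\langle r_{ab},r_{ac}\rangle$ has type $A_2$, and so its
orbit through $a$ is $\{a,b,c\}$. Thus $r_{ab}$ fixes $c$, and is a transposition.
The kernel of $R$ on $F$ now centralizes $\cR$, and is therefore trivial.

Finally, the kernel of $W$ on $F$ centralizes $\cR$. So it acts on each $X_r$ by a
sign, which is trivial by Corollary \ref{orient}.
\end{proof}

So, when $k\geq3$, we may identify $\sum_{r\in\cR}X_r$ with the span of the vectors
$e_a-e_b$ in the permutation module $\mathbb Q_2^F$, compatibly with the action of
$W$. We then write $S_{ab}$ for the subtorus $S_r$, where $r=(ab)$. The unique line
of $T$ through $a$ and $b$ is $\ell_{ab}=a^{C(S_{ab})}$, and
$\Fix(S_{ab})=\ell_{ab}\cup F$.

We can now pass to the centralizers of arbitrary subgroups of $T$.

\begin{lemma}\label{twopoint}
A 2-element which fixes two points lies in a maximal torus which fixes them. So
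Lemma \ref{heredity} applies to every cyclic subgroup of $T$.
\end{lemma}

\begin{proof}
We may assume that the element $x$ normalizes $T$, and that the points are
$a,b\in F$. Its image in $W$ commutes with some reflection $r$ interchanging $a$
and $b$. So $x\in C(T_r)$ by Corollary \ref{orient}. A reflection which
centralizes $T_r$ commutes with $r$ and differs from it. By Proposition
\ref{weyl}, it fixes $a$ and $b$. Hence $C(T_r)$ fixes $a$ and $b$, by Lemma
\ref{heredity} and Proposition \ref{exist}. Now take a maximal torus of $C(T_r)$
containing $x$.
\end{proof}

\begin{lemma}\label{components}
Let $A\leq T$ and $a\in F$, and suppose that $\Delta=a^{C^\circ(A)}$ is not a
point. Then the action of $C^\circ(A)$ on $\Delta$ is framed and doubly transitive.
For each $b\neq a$ in $F\cap\Delta$, the group $A$ acts trivially on some line of
$T$ through $a$ and $b$.
\end{lemma}

\begin{proof}
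The group $C(A)$ is the centralizer of finitely many elements of $A$. Taking these
one at a time, it suffices to prove the first claim when $A$ is cyclic. Then each
orbit of $C^\circ(A)$ on $\Fix(A)$ is framed, by Lemma \ref{twopoint}. We must show
that the Weyl group $W'\leq W$ of $C^\circ(A)$ is doubly transitive on
$F\cap\Delta$. This is clear if $k=2$.

Let $k\geq3$. The group $R'=\langle\cR\cap W'\rangle$ is generated by
transpositions, so it is the product of the symmetric groups on its orbits. It
suffices to show that each coset of $R'$ in $W'$ contains an element acting
trivially on $F$. Choose $u$ in the coset with as many cycles on $F$ as possible.
Then no transposition in $R'$ interchanges two points of one cycle.

Suppose $u$ moves a point $c$, and let $S$ be the largest subtorus of $T$
centralized by $u$. The centralizer of $S$ in $C^\circ(A)$ is connected and moves
$c$. By Lemma \ref{heredity} and Proposition \ref{exist}, some transposition
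$(cd)\in R'$ centralizes $S$. So $e_c-e_d$ lies in the annihilator of $S$, which is
$[X,u]$. Hence the sum of its translates under $\langle u\rangle$ vanishes. This
puts $c$ and $d$ in the same cycle of $u$, a contradiction.

For the second claim, some reflection $r$ in the Weyl group of $C^\circ(A)$
interchanges $a$ and $b$. The corresponding line in $\Delta$ is an infinite subset
of $a^{C(S_r)}$, and is fixed pointwise by $A$. So $A$ acts trivially on
$a^{C(S_r)}$, by Lemma \ref{rankone}(2).
\end{proof}

\begin{proposition}\label{faithful}
An element of $T$ which acts trivially on every line of $T$ acts trivially on
$\Omega$.
\end{proposition}

\begin{proof}
Call such an element \emph{invisible}. Equivalently, it acts trivially on
$\Fix(S)$ for each subtorus $S$ of corank one. This property is preserved on
passing to an orbit of a subgroup containing $T$, and on factoring out the kernel.
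So a counterexample of minimal Morley rank is faithful, and has an invisible
involution. Since $N(T)$ controls conjugacy in $T$, a conjugate $x$ of this
involution is invisible in every maximal torus which contains it.

Choose $x$ so that it normalizes $T$ and interchanges two points $a,b\in F$. Its
image in $W$ commutes with some reflection $r$ interchanging $a$ and $b$. So $x$
normalizes $C(S_r)$ and acts nontrivially on the line $\ell=a^{C(S_r)}$. By Lemmas
\ref{inner} and \ref{rankone}, it fixes exactly two points $p,q$ of $\ell$. Let $T'$
be a maximal torus of $C(S_r)$ which fixes $p$ and $q$ and is normalized by $x$.
Then $\ell$ is a line of $T'$, and $x$ acts on $\ell$ as an element of $T'$, by
Lemma \ref{rankone}(1). So $x$ centralizes $T'/S_r$, and $T'=S_rS$ for some
subtorus $S$ centralized by $x$.

Choose $h\in S$ which acts on $\ell$ as $x$ does, and let $y=xh^{-1}$. Then
$\ell\subseteq\Fix(y)$. Also $y\neq1$, since $h$ is not invisible in $T'$. So
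$C^\circ(y)<G$. Let $T''$ be a maximal torus containing $x$ and $S$, and hence $y$.
By Lemmas \ref{twopoint} and \ref{components}, each orbit of $C^\circ(y)$ on
$\Fix(y)$ is either a point, or framed and doubly transitive. As $x$ is invisible
in $T''$, it acts trivially on all these orbits, by minimality. So $x$ acts
trivially on $\ell$, a contradiction.
\end{proof}

\begin{corollary}\label{orbits}
Let $k\geq3$, $A\leq T$, and $a\in F$.
\begin{enumerate}
\item If $A$ acts nontrivially on every line of $T$ through $a$, then $C^\circ(A)$
fixes $a$.
\item If $A\leq S_{ab}$, and $A$ acts nontrivially on every line of $T$ through $a$
other than $\ell_{ab}$, then $a^{C^\circ(A)}=\ell_{ab}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Delta=a^{C^\circ(A)}$. Lemma \ref{components} gives (1), and shows in (2)
that $F\cap\Delta\subseteq\{a,b\}$. Since $C(S_{ab})\leq C^\circ(A)$, we have
$\ell_{ab}\subseteq\Delta$, and this is the only line of $T$ for the action of
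$C^\circ(A)$ on $\Delta$. By Proposition \ref{faithful},
$\Delta\subseteq\Fix(S_{ab})=\ell_{ab}\cup F$.
\end{proof}

\begin{corollary}\label{torus}
Suppose the action is faithful. If $k=2$, then $T$ has Pr\"ufer rank at most two. If
$k\geq3$, then $W=\Sym(F)$, and $T$ is the quotient of $\Zinf^F$ by the diagonal. In
these coordinates, $S_{ab}=\{t:t_a=t_b\}$ is the kernel of $T$ on $\ell_{ab}$.
\end{corollary}

\begin{proof}
By Proposition \ref{faithful}, $\bigcap_{r\in\cR}S_r=1$. So the spaces $X_r$ with
$r\in\cR$ span $X$, and Proposition \ref{weyl} gives the Pr\"ufer rank and, for
$k\geq3$, the Weyl group.

Let $k\geq3$. The kernel of $T$ on a given line $\ell_{ab}$ is the kernel of a
character, which we may take to be $e_a-e_b$ after rescaling our identification.
Applying $W$, the same holds for all pairs. These characters define a map from $T$
to $\Zinf^F$ modulo the diagonal. It is injective by Proposition \ref{faithful}, and
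surjective by comparison of Pr\"ufer ranks. The subgroup $\{t:t_a=t_b\}$ is a torus
of corank one, so it equals $S_{ab}$.
\end{proof}

\section{Uniqueness of lines}\label{sec:unique}

We now assume that the action is faithful, framed, and doubly transitive, with
$F=\{1,\dots,k\}$ and $k\geq4$. We write $T$ multiplicatively, in the coordinates of
Corollary \ref{torus}. Let $s_a\in T$ have $-1$ in position $a$ and $1$ elsewhere.
These elements generate $E=\{t\in T:t^2=1\}$.

The groups $E\cap S_{ab}$ have index two in $E$, and are distinct for distinct pairs
$\{a,b\}$. So Corollary \ref{orbits} yields the following.

\begin{lemma}\label{hyperplanes}
Let $B$ have index two in $E$. If $B=E\cap S_{ab}$, then $C^\circ(B)$ has $\ell_{ab}$
as an orbit, and fixes each point of $F\setminus\{a,b\}$. If $B$ is not of this form,
then $C^\circ(B)$ fixes each point of $F$. \qed
\end{lemma}

Let $H=C^\circ(E)$. This group fixes each point of $F$ and preserves each line of
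$T$. Let $Z_{ab}$ be its kernel on $\ell_{ab}$. In $\PGL_k$, the group $H$ is the
diagonal subgroup, and it acts independently on two lines through a point. The fourth
point of $F$ allows us to prove this in general.

\begin{proposition}\label{independent}
For distinct $a,b,c\in F$, the group $Z_{ab}^\circ$ is transitive on
$\ell_{ac}\setminus\{a,c\}$.
\end{proposition}

\begin{proof}
Let $L$ be the group induced on $\ell_{ac}$ by $C^\circ(E\cap S_{ac})$, and use bars
for images in $L$. Lemmas \ref{rankone} and \ref{inner} apply to $L$. Since
$E=(E\cap S_{ac})\times\langle s_a\rangle$, Lemma \ref{basic}(4) gives
$\bar H=C_L^\circ(\bar s_a)$. So $H$ is transitive on $\ell_{ac}\setminus\{a,c\}$.

Let $Q=Z_{ab}Z_{cb}$. This normal subgroup of $H$ contains $S_{ab}S_{cb}=T$. Take a
fourth point $d\in F$, and 2-elements $n_1,n_2\in N(T)$ representing $(cd)$ and
$(ad)$. By Lemmas \ref{inner} and \ref{rankone}(1), $n_1$ acts on $\ell_{ab}$ as some
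$t\in T$ does. So $[H,n_1t^{-1}]\leq Z_{ab}$, and hence $[H,n_1]\leq Q$. Using
$\ell_{cb}$ in the same way, we get $[H,n_2]\leq Q$. Thus the 2-element $n=n_2^{n_1}$,
which represents $(ac)$, satisfies $[H,n]\leq Q$. By Lemma \ref{basic}(4),
$$H=Z_{ab}\,Z_{cb}\,C_H^\circ(n).$$

The element $n$ acts on $\ell_{ac}$ as an involution $w\in L$, which interchanges $a$
and $c$. It also interchanges the normal subgroups $\bar Z_{ab}$ and $\bar Z_{cb}$ of
$\bar H$. Let $J$ be their intersection, and let $P$ be the preimage in $\bar H$ of
$C_{\bar H/J}(w)$. For $h\in\bar Z_{cb}$, the elements $h$ and $h^w$ commute modulo
$J$, so $hh^w\in P$. Hence $\bar Z_{cb}\leq\bar Z_{ab}P$, and $\bar H=\bar Z_{ab}P$.
By Lemma \ref{basic}(4), $P^\circ\leq J\,C_{\bar H}^\circ(w)$. As $\bar H$ is
connected, we obtain
$$\bar H=\bar Z_{ab}^\circ\,C_{\bar H}^\circ(w).$$
The second factor fixes each of the two fixed points of $w$, and these lie in
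$\ell_{ac}\setminus\{a,c\}$. So the first factor is transitive on this set.
\end{proof}

Next we need a factorization. It is a variant of the Brauer--Wielandt decomposition
of a group of odd order under a four-group, and is proved by the usual extraction of
square roots in dihedral groups (compare \cite{BBC}).

\begin{lemma}\label{factor}
Let $D$ be a connected group, and let $z\in D$ be an involution which commutes with
none of its other conjugates. Let $V$ be a finite elementary abelian 2-group which
contains $z$ and normalizes $D$, and suppose that $z\in C_D^\circ(V)$. Let $D_1$ be
generated by the groups $C_D^\circ(B)$, as $B$ ranges over the complements to
$\langle z\rangle$ in $V$. Then $D=D_1C_D(z)$.
\end{lemma}

\begin{proof}
Let $I=z^D$, and let $u,v\in I$. The abelian group $d(uv)$ is inverted by $u$, and is
generated by $uv$ modulo squares. So every element of $u\,d(uv)$ is conjugate to $u$
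or to $v$. If $e\in d(uv)$ were an involution, then $ue\in I$ would commute with $u$.
So $d(uv)$ has no involutions, and is uniquely 2-divisible. In particular, $u^y=v$,
where $y\in d(uv)$ is the square root of $uv$.

For $A\leq V$ with $z\notin A$, let $D(A)$ be generated by the groups $C_D^\circ(B)$,
for those complements $B$ which contain $A$. Note that $D(A)$ centralizes $A$. We show
by downward induction on $A$ that
$$I\cap C(A)=z^{D(A)}.$$
The case $A=1$ is the lemma.

Let $u\in I\cap C(A)$. If $A$ is a complement, then $u$ is conjugate to $z$ in
$C_D(A)$, and so lies in $C_D^\circ(A)$. Hence $d(zu)\leq C_D^\circ(A)$, as required.

Otherwise, choose $x\in V\setminus\langle A,z\rangle$. Take $y\in d(uu^x)$ with
$y^4=uu^x$, and let $v=u^y=uy^2$. Then $A$ centralizes $v$. Since $x$ inverts $y$, we
have $v^x=uy^4y^{-2}=v$. So $v=z^g$ for some $g\in D(\langle A,x\rangle)$, by
induction. Now $vx$ centralizes both $v$ and $y$, and hence $u$. Thus $u^{g^{-1}}$ is
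centralized by $\langle A,zx\rangle$. By induction again, $u^{g^{-1}}=z^{g'}$ for some
$g'\in D(\langle A,zx\rangle)$. So $u=z^{g'g}$.
\end{proof}

\begin{theorem}\label{unique}
The stabilizer $D$ of the points $1$ and $2$ preserves the line $\ell=\ell_{12}$.
\end{theorem}

\begin{proof}
Let $z=s_1s_2$. It lies in $S_{12}$, and in $S_{ij}$ for $i,j\geq3$. The connected
groups $C(S_{ij})$ with $i,j\geq3$ lie in $C_D(z)$, and they generate a group
containing $N_D(T)$. So both $D$ and $C_D(z)$ are connected. A $D$-conjugate of $z$
which commutes with $z$ is therefore conjugate in $C_D(z)$ to an element of $T$. That
element is $N_D(T)$-conjugate to $z$, so it equals $z$. Thus $z$ commutes with none of
its other $D$-conjugates. Also $C_D(z)$ preserves $\ell$, by Corollary \ref{orbits}.

We now change the torus. Take $p\in\ell\setminus\{1,2\}$, and let $q=p^{s_1}$. Let
$T'$ be a maximal torus of $C(S_{12})$ which fixes $p$ and $q$ and is normalized by
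$s_1$. It is conjugate to $T$ in $C(S_{12})$, so its frame is
$$F'=\{p,q,3,\dots,k\}.$$
We use primes for the objects attached to $T'$. Thus $S'_{pq}=S_{12}$ and
$\ell'_{pq}=\ell$. The group $E'$ acts on $\ell$ through an involution whose fixed
points are $p$ and $q$. This involution commutes with the image of $s_1$, so it
interchanges $1$ and $2$. Hence $E'$ normalizes $D$. Moreover
$z\in S_{12}\leq C_D^\circ(E')$. Lemma \ref{factor}, with $V=E'$, now gives
$$D=D_1C_D(z).$$

For $j\geq3$, set
$$Y_{pj}=C_D^\circ(E'\cap S'_{pj}),\qquad Y_{qj}=C_D^\circ(E'\cap S'_{qj}).$$
Since $z$ lies in $S'_{pq}$ and in $S'_{ij}$ for $i,j\geq3$, Lemma \ref{hyperplanes}
shows that all the other groups $C_D^\circ(B)$ which generate $D_1$ fix $F'$ pointwise.
The group $Y_{pj}$ preserves the line $\ell'_{pj}$, and fixes each point of
$F'\setminus\{p,j\}$. Conjugation by $s_1$ interchanges $Y_{pj}$ and $Y_{qj}$.

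We claim first that $Y_{pj}$ moves $j$. Otherwise $Y_{qj}$ also fixes $j$, and so $D_1$
does. Then $j^D=j^{C_D(z)}\subseteq\Fix(z)$. But the stabilizer of $1$ in $C(S_{1j})$
lies in $D$, and is transitive on $\ell_{1j}\setminus\{1\}$. Since $z$ fixes only two
points of $\ell_{1j}$, this is a contradiction.

We claim next that $Y_{pj}$ fixes $p$. The group $(Z'_{pq})^\circ$ centralizes $E'$ and
fixes $\ell$ pointwise, so it lies in $Y_{pj}$. By Proposition \ref{independent}, it is
transitive on $\ell'_{pj}\setminus\{p,j\}$. So the connected group $Y_{pj}$ has only one
nontrivial orbit on $\ell'_{pj}$, and this orbit contains $j$. Suppose that it also
contains $p$. Then $D_p$ is conjugate to $D_j$, which contains $T$. So $S_{12}$ lies in
a maximal torus of $G$ which fixes $1$, $2$, and $p$. But a maximal torus of $C(S_{12})$
fixes only two points of $\ell$. This proves the claim.

Thus $D_1$ fixes $p$, and $p^D=p^{C_D(z)}\subseteq\ell$. As $p\in\ell\setminus\{1,2\}$
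was arbitrary, $D$ preserves $\ell$.
\end{proof}

\section{The projective space}\label{sec:ident}

A \emph{linear space} is a set with a family of subsets, called lines, such that any two
points lie on exactly one line. A \emph{subspace} is a subset which contains the line
through any two of its points.

\begin{fact}[Veblen--Young; see {\cite[Chapters 5 and 6]{BuC}}]\label{vy}
Let $\Omega$ be a linear space whose lines have at least three points. Suppose that there
are three noncollinear points, and that any three such points lie in a proper subspace in
which any two lines meet. Then $\Omega$ is the projective space of a vector space of
dimension at least four over a division ring, and its collineations are induced by
semilinear maps.
\end{fact}

\begin{fact}[{\cite[Chapter 8]{BN}}]\label{fields}
An infinite division ring of finite Morley rank is an algebraically closed field, and has
no nontrivial definable group of automorphisms.
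\end{fact}

\begin{theorem}\label{main}
Let $G$ be a connected group of finite Morley rank and odd type, acting definably,
faithfully, and doubly transitively on an infinite set $\Omega$. Suppose that a generic
element of $G$ fixes $k\geq4$ points. Then the action is definably equivalent to that of
$\PGL_k(K)$ on $\mathbb P^{k-1}(K)$, for some interpretable algebraically closed field
$K$.
\end{theorem}

\begin{proof}
By Lemma \ref{generic}, we are in the setting of \S\ref{sec:unique}. Call the images of
$\ell_{12}$ under $G$ \emph{lines}. They include the lines of every maximal torus. The
stabilizer of $\ell_{12}$ is doubly transitive on it, so Theorem \ref{unique} shows that
$\Omega$ is a linear space.

Let $\Pi$ be the orbit of $2$ under $C^\circ(s_1)$. It contains $\ell_{ij}$ for all
$i,j\geq2$. By Lemma \ref{components}, $C^\circ(s_1)$ is doubly transitive on $\Pi$, so
$\Pi$ is a subspace. By Lemma \ref{twopoint} and Corollary \ref{orbits}, $\Fix(s_1)$ is
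the disjoint union of $\{1\}$ and $\Pi$.

We claim that \emph{every line through $1$ meets $\Pi$}. Let $p\notin\Fix(s_1)$, and let
$m$ be the line through $p$ and $p^{s_1}$. The involution $s_1$ normalizes a maximal torus
whose frame contains these two points. By Lemmas \ref{inner} and \ref{rankone}, it fixes
exactly two points of $m$. These cannot both lie in the subspace $\Pi$, as $p\notin\Pi$.
So $m$ contains $1$ and meets $\Pi$, and the claim follows.

Now let $S=\{t\in T:t_1=t_2=t_3\}$, which is a torus, and let $\Gamma=1^{C(S)}$. This set
contains $\ell_{12}$, $\ell_{13}$, and $\ell_{23}$. By Lemma \ref{components}, $C(S)$ is
doubly transitive on $\Gamma$, and $F\cap\Gamma=\{1,2,3\}$. So $\Gamma$ is a proper
subspace. By Lemma \ref{twopoint}, applied to $C(S)$, each point of
$\Gamma\cap\Fix(s_1)$ lies in the $C^\circ(S,s_1)$-orbit of $1$, $2$, or $3$. Hence
$\Gamma\cap\Pi=\ell_{23}$, by Corollary \ref{orbits}. So every line of $\Gamma$ through
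$1$ meets $\ell_{23}$.

The group $C(S_{23})$ fixes $1$ and is transitive on $\ell_{23}$. The stabilizer of $2$ in
$C(S_{12})$ fixes $2$ and $3$, and is transitive on $\ell_{12}\setminus\{2\}$. It follows
that the stabilizer of $\ell_{23}$ in $C(S)$ is transitive on $\Gamma\setminus\ell_{23}$.
So every line of $\Gamma$ meets $\ell_{23}$. As $C(S)$ is transitive on the lines of
$\Gamma$, any two of them meet.

Consider three noncollinear points. We may assume that they are $1$, $p$, and $q$. The
lines joining $1$ to $p$ and to $q$ meet $\Pi$ in distinct points, and an element of
$C^\circ(s_1)$ carries these to $2$ and $3$. So the three points lie in an image of
$\Gamma$.

By Fact \ref{vy}, $\Omega=\mathbb P(V)$ for a vector space $V$ over a division ring $K$.
The usual construction of coordinates is definable. So $K$ is an algebraically closed
field by Fact \ref{fields}, and $V$ has finite dimension since $\Omega$ has finite rank.
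The automorphisms of $K$ induced by $G$ form a definable group, so $G\leq\PGL(V)$.

The involution $s_1$ fixes the hyperplane $\Pi$ pointwise, as well as a point outside it.
So $K$ does not have characteristic two. As $T$ is a divisible abelian 2-group, its
preimage in $\mathrm{GL}(V)$ is abelian and diagonalizable. Since $\Fix(T)=F$ is finite,
$F$ is the set of points given by a basis of $V$. Thus $\dim V=k$, and $\Pi$ is spanned by
$2,\dots,k$.

The stabilizer of $2$ in $C(S_{12})$ fixes $2,\dots,k$. Conjugating $s_1$ by this group,
we obtain involutions with axis $\Pi$ and with arbitrary center in
$\ell_{12}\setminus\{2\}$. Their products with $s_1$ are all the transvections with axis
$\Pi$ and center $2$. Conjugating by $N(T)$, we find that $G$ contains the images of all
elementary matrices. So $G=\PGL_k(K)$.
\end{proof}

\begin{theorem}\label{dichotomy}
Let $G$ be a connected group of finite Morley rank and odd type, with Pr\"ufer 2-rank at
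least three, acting definably, faithfully, and doubly transitively on $\Omega$. Then the
following are equivalent.
\begin{enumerate}
\item The action is that of some $\PGL_n(K)$ on $\mathbb P^{n-1}(K)$.
\item The stabilizer of two points contains a maximal 2-torus of $G$.
\item The normalizer of a maximal 2-torus fixes no point.
\item $G$ has finitely many orbits on $\Omega^3$.
\end{enumerate}
If they fail, then a generic element of $G$ fixes exactly one point.
\end{theorem}

\begin{proof}
By Lemma \ref{generic}, a generic element fixes $k=|F|\geq1$ points. Since $N(T)$ is
transitive on $F$, each of (2) and (3) says that $k\geq2$. In that case $k\geq4$ by
Corollary \ref{torus}, and Theorem \ref{main} gives (1). Clearly (1) implies (4). Assume
(4), and let $a\in F$. Then $G_a^\circ$ contains $T$, and has finitely many orbits on pairs
from $\Omega\setminus\{a\}$. By Lemma \ref{generic}, $T$ fixes a second point, so (2)
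holds.
\end{proof}

For simple groups, the restriction to odd type may be dropped.

\begin{corollary}
A simple group of finite Morley rank is algebraic if it has a definable doubly transitive
action on an infinite set in which a generic element fixes at least four points.
\end{corollary}

\begin{proof}
Some element interchanges two points, so the group has involutions. If it contains an
infinite elementary abelian 2-subgroup, then it is algebraic by the main theorem of
\cite{ABC}. Otherwise it has odd type, and Theorem \ref{main} applies.
\end{proof}

\small
\begin{thebibliography}{KTV99}

\bibitem[AB08]{AB08}
T.~Alt\i nel and J.~Burdges.
On analogies between algebraic groups and groups of finite Morley rank.
\emph{J. London Math. Soc.} 78 (2008).

\bibitem[ABC08]{ABC}
T.~Alt\i nel, A.~Borovik, and G.~Cherlin.
\emph{Simple Groups of Finite Morley Rank}.
Amer. Math. Soc., 2008.

\bibitem[AW18]{AW18}
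T.~Alt\i nel and J.~Wiscons.
Recognizing $\PGL_3$ via generic 4-transitivity.
\emph{J. Eur. Math. Soc.} 20 (2018). arXiv:1505.08129.

\bibitem[AW19]{AW19}
T.~Alt\i nel and J.~Wiscons.
Towards the recognition of $\PGL_n$ via a high degree of generic transitivity.
\emph{Comm. Algebra} 47 (2019). arXiv:1710.00445.

\bibitem[BB26]{BB26}
A.~Berkman and A.~Borovik.
The \c{S}i\c{s} Kebap Theorem: a generic identification theorem for groups of finite
Morley rank. arXiv:2608.01161.

\bibitem[BBC07]{BBC}
A.~Borovik, J.~Burdges, and G.~Cherlin.
Involutions in groups of finite Morley rank of degenerate type.
\emph{Selecta Math.} 13 (2007).

\bibitem[BoC08]{BoC}
A.~Borovik and G.~Cherlin.
Permutation groups of finite Morley rank.
In \emph{Model Theory with Applications to Algebra and Analysis}, vol.~2.
Cambridge Univ. Press, 2008.

\bibitem[BN94]{BN}
A.~Borovik and A.~Nesin.
\emph{Groups of Finite Morley Rank}.
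Oxford Univ. Press, 1994.

\bibitem[BP90]{BP90}
A.~Borovik and B.~Poizat.
Tores et $p$-groupes.
\emph{J. Symbolic Logic} 55 (1990).

\bibitem[BuC13]{BuC}
F.~Buekenhout and A.~Cohen.
\emph{Diagram Geometry}.
Springer, 2013.

\bibitem[Bu06]{Bu06}
J.~Burdges.
Sylow theory for $p=0$ in solvable groups of finite Morley rank.
\emph{J. Group Theory} 9 (2006). arXiv:0711.4148.

\bibitem[BC09]{BC09}
J.~Burdges and G.~Cherlin.
Semisimple torsion in groups of finite Morley rank.
\emph{J. Math. Logic} 9 (2009). arXiv:0801.3953.

\bibitem[Ch24]{Ch24}
G.~Cherlin.
Around the algebraicity problem in odd type.
\emph{Model Theory} 3 (2024).

\bibitem[CE74]{CE74}
A.~Clark and J.~Ewing.
The realization of polynomial algebras as cohomology rings.
\emph{Pacific J. Math.} 50 (1974).

\bibitem[Kn83]{Kn83}
F.~Knop.
Mehrfach transitive Operationen algebraischer Gruppen.
\emph{Arch. Math.} 41 (1983).

\bibitem[KTV99]{KTV}
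L.~Kramer, K.~Tent, and H.~Van Maldeghem.
Simple groups of finite Morley rank and Tits buildings.
\emph{Israel J. Math.} 109 (1999).

\bibitem[Ne90]{Ne90}
A.~Nesin.
On sharply $n$-transitive superstable groups.
\emph{J. Pure Appl. Algebra} 69 (1990).

\bibitem[PW00]{PW00}
B.~Poizat and F.~Wagner.
Liftez les Sylows!
\emph{J. Symbolic Logic} 65 (2000).

\bibitem[Te26]{Te26}
K.~Tent.
From the Cherlin--Zilber Conjecture via sharply 2-transitive groups to the Burnside
problem. arXiv:2606.18207.

\end{thebibliography}

\end{document}
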